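\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pmm}{\operatorname{pm}}

\begin{document}

\title{The complexity of counting algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that three basic problems of enumerative geometry are computationally intractable, even when all numerical data are written in unary. The first is to count plane curves of given degree $d$ and genus with prescribed tangencies to a line. This problem is $\sP$-complete. The Caporaso--Harris recursion solves it in time $\exp(O(\sqrt d\,))$, and we prove that the exponent $1/2$ cannot be lowered unless the randomized exponential time hypothesis fails.

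The second problem is to compute Severi degrees of toric surfaces. It is $\sP$-complete already for irreducible rational curves. Hardness persists for tropical Welschinger invariants, and for the value of the Block--G\"ottsche polynomial at any fixed nonzero algebraic number. The third problem, to compute genus-$0$ Gromov--Witten invariants of projective spaces, is $\sP$-hard already for rational normal curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the limits of what a solution to an enumerative problem can achieve. Many classical questions about the number of algebraic curves satisfying given conditions are now regarded as solved, since the answers are delivered by recursions or by combinatorial rules. H.~Wilf~\cite{wilf} proposed to judge such an answer by the time needed to evaluate it. We ask whether the known answers could be replaced by efficient ones, and show that in three standard settings they cannot, barring a collapse in complexity theory.

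\smallskip

Some curve counts are easy in this sense. Kontsevich's recursion~\cite{KM} finds the number of rational plane curves of degree $d$ through $3d-1$ points in time polynomial in~$d$. Simple Hurwitz numbers of all genera can be computed in polynomial time~\cite{DYZ}. When the number of nodes is fixed, Severi degrees are eventually given by polynomials; see \cite{FM} for the plane, \cite{block} for tangency conditions, and \cite{AB} for a large class of toric surfaces.

The general methods are much slower. The recursion of L.~Caporaso and J.~Harris~\cite{CH} runs through all ways in which a curve of degree $d$ can meet a line, and there are exponentially many of these in~$\sqrt d$. G.~Mikhalkin's rule~\cite{mikhalkin} for toric surfaces is a sum over lattice paths, whose number is likewise not polynomially bounded. It is natural to wonder if these costs belong to the methods or to the numbers.

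\smallskip

In Theorem~\ref{th:plane} we prove that computing the Caporaso--Harris numbers is $\sP$-complete. An algorithm running in time polynomial in $d$ would therefore imply $\mathsf{P}=\mathsf{NP}$. Theorem~\ref{th:sharp} is a quantitative version: under the randomized exponential time hypothesis, no algorithm runs in time $\exp(d^{\gamma})$ with $\gamma<1/2$. In this sense the Caporaso--Harris recursion is optimal. Both results come from one congruence, which holds when the number of point conditions is a suitable multiple of a prime power.

On toric surfaces neither tangencies nor reducible curves are needed. Theorem~\ref{th:toric} asserts that it is $\sP$-complete to count irreducible rational curves with a given Newton polygon through generic points, where the size of the input is the number of lattice points in the polygon. The proof also applies to the refined invariants of F.~Block and L.~G\"ottsche~\cite{BG}, and shows that no nonzero algebraic value of their parameter is easy. Finally, Theorem~\ref{th:space} establishes $\sP$-hardness of counting rational curves that meet linear subspaces of a projective space.

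\smallskip

Hardness results of a related kind are known for mixed volumes~\cite{DGH} and for degrees of varieties given by equations~\cite{BCL}. There the dimension grows, and the input can describe a graph or a system of equations directly. H.~Narayanan~\cite{narayanan} proved that Littlewood--Richardson coefficients are $\sP$-complete for input written in binary, which allows exponentially large parameters. I.~Pak, C.~Robichaux and W.~Xu~\cite{PRX} bound from above the complexity of deciding whether a three-point Gromov--Witten invariant of a flag variety vanishes. We know of no published hardness result for the problems treated here with unary input. In the first two of them the dimension is~$2$, and in the first even the surface is fixed.

Several of our tools are borrowed. We use the floor diagrams of E.~Brugall\'e and Mikhalkin~\cite{BM}, along with two results of S.~Fomin and Mikhalkin~\cite{FM} on curves tangent to a line. Discarding unwanted terms because they contain a multinomial coefficient divisible by a prime is the device used by G.~Brightwell and P.~Winkler~\cite{BW} to prove that counting linear extensions is hard. Number partitioning problems serve as a source of unary hardness in \cite{GJ} and, for characters of symmetric groups, in~\cite{IPP}. Other debts are noted where they occur.

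\smallskip

Section~\ref{sec:prelim} defines the invariants and recalls the combinatorial rules that we need. Section~\ref{sec:pairing} introduces the auxiliary problem from which all our reductions start. Sections \ref{sec:plane}, \ref{sec:toric} and~\ref{sec:space} deal with the plane, toric surfaces and projective spaces, and can be read independently of each other. Section~\ref{sec:open} lists the questions that we leave unanswered. Among them is the complexity of plane Severi degrees without tangency conditions.

\section{Curve counts and floor diagrams}
\label{sec:prelim}

\subsection{Three families of invariants}

We work over $\CC$. The genus of a reduced curve whose components have geometric genera $g_j$ is defined by $1-g=\sum_j(1-g_j)$.

\begin{definition}[\emph{Caporaso--Harris numbers}]
Fix a line $L\subset\PP^2$. Let $\lambda$ and $\rho$ be partitions with $|\lambda|+|\rho|=d$, and let $\ell(\rho)$ be the number of parts of~$\rho$. We denote by $C_g(\lambda,\rho)$ the number of reduced, possibly reducible, plane curves of degree $d$ and genus $g$ that do not contain $L$, have contacts of orders $\lambda_i$ with $L$ at fixed generic points and of orders $\rho_i$ at unspecified points, and pass through $2d+g-1+\ell(\rho)$ generic points of the plane. These are the numbers $N^{d,\delta}(\alpha,\beta)$ of~\cite{CH}. We write $N_g(\lambda)$ for the number of irreducible curves among those counted by $C_g(\lambda,\emptyset)$.
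\end{definition}

\begin{definition}[\emph{Toric Severi degrees}]
Let $\Delta$ be a convex lattice polygon with $b$ lattice points on its boundary. The \emph{Severi degree} $N(\Delta,g)$ is the number of reduced, possibly reducible, curves of genus $g$ in $(\CC^\times)^2$ with Newton polygon $\Delta$ that pass through $b+g-1$ generic points.

The \emph{Block--G\"ottsche polynomial} $G(\Delta;y)\in\ZZ[y,y^{-1}]$ is the refined count of irreducible rational tropical curves of degree $\Delta$; see \cite{BG,IM}. Its value at $y=1$ is the number of irreducible curves counted by $N(\Delta,0)$. Its value at $y=-1$ is the tropical Welschinger invariant, a signed count of real curves.
\end{definition}

\begin{definition}[\emph{Rational curves in projective space}]
We denote by $I_{n,d}(m_1,\dots,m_s)$ the genus-$0$ Gromov--Witten invariant that counts rational curves of degree $d$ in $\PP^n$ meeting generic linear subspaces of codimensions $m_1,\dots,m_s$.
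\end{definition}

\subsection{Floor diagrams of genus $0$}

\begin{definition}[\emph{Weights and markings}]
\label{def:floor}
Let $T$ be a tree with $r$ vertices, called \emph{floors}. Suppose that each floor carries an integer, its \emph{supply}, and that the supplies add up to~$0$. Removing an edge $e$ leaves two subtrees, with total supplies $w(e)\ge0$ and $-w(e)$. We call $w(e)$ the \emph{weight} of $e$, and direct $e$ from the first subtree to the second (arbitrarily if $w(e)=0$).

Put a new vertex in the middle of every edge, cutting it into two \emph{half-edges} that keep its direction. A \emph{marking} of $T$ is a numbering of the resulting $2r-1$ vertices by $1,\dots,2r-1$ that increases along every half-edge.
\end{definition}

A \emph{tree of type} $\lambda$ is a tree with $d=|\lambda|$ floors together with a map that attaches each part of $\lambda$ to a floor. Equal parts are regarded as distinguishable. The supply of a floor is $1$ minus the sum of the parts attached to it. Let $\nu(T)$ be the number of markings, taken up to automorphisms of $T$ that preserve the attaching map. The following is the case $g=0$, $\rho=\emptyset$ of \cite[Theorem~3.18]{FM}.

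\begin{theorem}
\label{th:floor-plane}
We have $N_0(\lambda)=\sum_T\nu(T)\prod_e w(e)^2$, where $T$ runs over the isomorphism classes of trees of type~$\lambda$.
\end{theorem}

Next let $v=(v_1,\dots,v_r)$ be a nonzero integer vector with sum~$0$. Let $\Delta(v)$ be the convex polygon whose boundary is made of the vectors $(v_1,1),\dots,(v_r,1)$ and $r$ copies of $(0,-1)$. Let $\Aut(v)$ be the group of permutations that fix~$v$. For a tree $T$ on the vertex set $\{1,\dots,r\}$, give the floor $i$ the supply $v_i$, and let $\nu_v(T)$ be the number of markings. Put
\[
[w]^2=\frac{y^w-2+y^{-w}}{y-2+y^{-1}},
\]
a Laurent polynomial whose value at $y=1$ is $w^2$. The polygon $\Delta(v)$ is $h$-transverse in the sense of~\cite{BM}. For this polygon, the floor diagram rule of \cite{BM}, in the refined form given in \cite{BG,BJP}, reads as follows.

\begin{theorem}
\label{th:floor-toric}
We have
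\begin{equation}
\label{eq:floor-toric}
|\Aut(v)|\cdot G(\Delta(v);y)=\sum_T\nu_v(T)\prod_e[w(e)]^2,
\end{equation}
where $T$ runs over all trees on $\{1,\dots,r\}$.
\end{theorem}

The factor $|\Aut(v)|$ appears because we have given names to floors with equal supplies.

\begin{example}
For $v=(2,-2)$, the polygon is a triangle with four boundary points and one interior point. There is one tree, with one marking, so $G=y+2+y^{-1}$. Thus four rational curves pass through three generic points.
\end{example}

\subsection{Complexity classes}

Throughout the paper, \emph{all integers in the input are written in unary}, and a polygon is given by the list of its lattice points. For the Caporaso--Harris numbers, polynomial time thus means time polynomial in~$d$.

A function belongs to $\sP$ if it counts the accepting computations of a nondeterministic polynomial time machine. It is $\sP$-\emph{hard} if every function in $\sP$ can be computed in polynomial time with an oracle for it, and $\sP$-\emph{complete} if it has both properties. By a theorem of L.~Valiant~\cite{valiant}, the number $\pmm(\Gamma)$ of perfect matchings of a bipartite graph $\Gamma$ is $\sP$-complete.

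The \emph{randomized exponential time hypothesis} (rETH) states that for some $c>0$, no bounded-error randomized algorithm decides satisfiability of $3$-CNF formulas in $n$ variables in time $O(2^{cn})$.

\begin{proposition}
\label{pr:upper}
The functions $C_g(\lambda,\rho)$ and $N(\Delta,g)$ belong to $\sP$. The first can be computed in time $\exp(O(\sqrt d\,))$.
\end{proposition}

\begin{proof}
The recursion \cite[Theorem~1.1]{CH} expresses $C_g(\lambda,\rho)$ as a linear combination of numbers of the same kind, of degree $d$ or $d-1$, with one point condition fewer. The coefficients are nonnegative integers computable in polynomial time. A nondeterministic machine can guess a term, guess an integer between $1$ and its coefficient, and continue; it stops after $O(d^2)$ steps. There are only $\exp(O(\sqrt d\,))$ pairs of partitions of total size at most $d$, so all the numbers involved can be tabulated in the stated time.

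By \cite[Theorem~2]{mikhalkin}, $N(\Delta,g)$ is a sum over lattice paths in $\Delta$ of products of two multiplicities. Each multiplicity is defined by a linear recursion with nonnegative integer coefficients. Every step of it decreases the area on one side of the path by at least~$1/2$. So the same argument applies.
\end{proof}

\section{A pairing problem}
\label{sec:pairing}

\subsection{Encoding perfect matchings}

We use a counting version of numerical matching with target sums; cf.~\cite{GJ}.

\begin{definition}[\emph{Pairings}]
\label{def:pairing}
A \emph{pairing instance} consists of positive integers $a_1,\dots,a_{2k}$ (the \emph{items}) and $c_1,\dots,c_k$ (the \emph{targets}) such that $\sum a_i=\sum c_l$, and such that any set of items whose sum is a target has exactly two elements. We denote by $P$ the number of ways to split $\{1,\dots,2k\}$ into sets $B_1,\dots,B_k$ with $\sum_{i\in B_l}a_i=c_l$ for all~$l$.
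\end{definition}

Let $\Gamma$ be a simple bipartite graph without isolated vertices, with equally many black and white vertices. A function $\varphi$ from its vertices to $\{0,\dots,R\}$ is \emph{separating} if for each edge $uv$, the only pair of a black and a white vertex whose values add up to $\varphi(u)+\varphi(v)$ is the pair $u,v$.

\begin{lemma}
\label{lem:encode}
From $\Gamma$ and a separating function one can construct a pairing instance with entries $O(R+1)$, in which $k$ is the number of edges and
\[
P=\pmm(\Gamma)\prod_u(\deg u-1)!\,.
\]
\end{lemma}

\begin{proof}
Put $H=6R+3$. A black vertex $u$ contributes one \emph{principal} item $4H+3\varphi(u)$ and $\deg u-1$ \emph{spare} items $4H+3\varphi(u)+1$. A white vertex $v$ contributes one principal item $5H+3\varphi(v)$ and $\deg v-1$ spare items $5H+3\varphi(v)-1$. An edge $uv$ contributes the target $9H+3\varphi(u)+3\varphi(v)$. There are as many black spare items as white ones, so the two totals agree.

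By the choice of $H$, a target can only be the sum of one black and one white item. Reducing modulo $3$, we see that they are both principal or both spare. Since $\varphi$ is separating, they come from the endpoints of the edge in question. So a solution amounts to a perfect matching, formed by the edges that receive principal items, and a distribution of the spare items at each vertex among its remaining edges.
\end{proof}

\begin{corollary}
\label{cor:pairing}
Computing $P$ is $\sP$-hard.
\end{corollary}

\begin{proof}
If there are $n$ vertices of each color, give the black ones the values $0,1,\dots,n-1$ and the white ones the values $0,n,\dots,(n-1)n$. This function is separating.
\end{proof}

\subsection{Instances with small entries}

For the sharp lower bound we need entries that are almost linear in the size of the graph. Let $\Gamma_s$ be obtained from $\Gamma$ by replacing each edge by a path of length~$s$. For odd $s$, this graph is again bipartite with equal color classes, and $\pmm(\Gamma_s)=\pmm(\Gamma)$. The next proof combines routing by one digit at a time, as in~\cite{VB}, with F.~Behrend's use of squared lengths~\cite{behrend}.

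\begin{lemma}
\label{lem:small}
Fix an odd integer $s\ge3$. If $\Gamma$ has $n$ vertices, all of degree at most~$3$, then a separating function on $\Gamma_s$ with $R=O(n^{1+9/s})$ can be found in randomized polynomial time.
\end{lemma}

\begin{proof}
Put $m=\lceil n^{1/s}\rceil$. Give the vertices of $\Gamma$ independent uniformly random \emph{addresses} in $\{0,\dots,m-1\}^s$. The vertices on the path from a black vertex $u$ to a white vertex $v$ lie in \emph{layers} $0,1,\dots,s$. The one in layer $i$ takes the first $i$ digits of its address from $v$, and the others from~$u$.

The edges of $\Gamma$ split into three matchings. For a fixed matching and a fixed layer, we get at most $n$ independent addresses, each uniform among $m^s\ge n$ values. Hence, with probability tending to $1$, at most $3\log n$ vertices share any given layer and address. Distinguish such vertices by serial numbers.

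The \emph{type} of a vertex in layer $i$ records $i$, the serial number, and the digits of the address in positions $i$ and $i+1$ (when these exist). Encode types by distinct nonnegative integers $\tau=O(m^2\log n)$. To a vertex with address $x$ and type $\tau$, assign the vector
\[
(x,\ |x|^2,\ \tau,\ \tau^2).
\]

Take an edge between layers $i-1$ and $i$, with addresses $x$ and $x'$. Suppose that another pair of vertices, with addresses $\xi$ and $\xi'$, has the same sum of vectors. The last two coordinates show that it has the same types, say in the same order. In particular $\xi_i=x_i$ and $\xi'_i=x'_i$. The other coordinates give $\xi+\xi'=x+x'$ and, by the parallelogram law,
\[
|\xi-\xi'|^2=|x-x'|^2=(x_i-x'_i)^2=(\xi_i-\xi'_i)^2 .
\]
So $\xi$ and $\xi'$ agree outside position~$i$. Therefore $\xi=x$ and $\xi'=x'$, and the two pairs coincide.

It remains to read each vector as an integer in a mixed radix, with every base exceeding twice the largest value of its coordinate. Then no carries occur when two vectors are added, and $R=O(m^s\cdot m^2\cdot(m^2\log n)^3)=O(n^{1+9/s})$.
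\end{proof}

\begin{proposition}
\label{pr:eth}
Assume rETH, and let $\gamma<1/2$. No bounded-error algorithm computes $P$ modulo $3$ in time $\exp(O((k\max c_l)^\gamma))$.
\end{proposition}

\begin{proof}
By the isolation lemma of \cite{CIKP} and the sparsification lemma of~\cite{IPZ}, rETH rules out deciding satisfiability in time $2^{o(m)}$ for $3$-CNF formulas with $m$ clauses and at most one satisfying assignment. Valiant's construction~\cite{valiant} turns such a formula into a square integer matrix with $O(m)$ nonzero entries whose permanent is the number of satisfying assignments times a power of~$4$. So it is enough to know this permanent modulo~$3$. (This way of using rETH comes from~\cite{DHMTW}.)

Reduce the entries to $0$, $1$ or $2$, and view the matrix as a bipartite multigraph. Replace each edge by a path of length $3$ to make it simple. While some vertex has degree above $3$, replace it by a path of length $2$, and share its edges between the two ends of the path, at least two to each. These operations preserve the number of perfect matchings. We obtain a graph $\Gamma$ with $n=O(m)$ vertices, all of degree at most~$3$. We may assume that none is isolated.

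Apply Lemmas \ref{lem:small} and~\ref{lem:encode} to $\Gamma_s$. The resulting instance has $k\max c_l=O(n^{2+9/s})$, and $P$ equals $\pmm(\Gamma)$ times a power of~$2$. Choose $s$ with $(2+9/s)\gamma<1$. An algorithm as in the statement would then decide the formula in time~$2^{o(m)}$.
\end{proof}

\section{Plane curves with tangency conditions}
\label{sec:plane}

\begin{theorem}
\label{th:plane}
Computing the Caporaso--Harris numbers $C_g(\lambda,\rho)$ is $\sP$-complete, even for $\rho=\emptyset$.
\end{theorem}

\begin{theorem}
\label{th:sharp}
Assume rETH. Then for $\gamma<1/2$, no bounded-error algorithm computes $C_g(\lambda,\emptyset)$ in time $\exp(O(d^\gamma))$, where $d=|\lambda|$. Thus the exponent $1/2$ in Proposition~\ref{pr:upper} is optimal.
\end{theorem}

\begin{remark}
A reducible curve distributes the parts of $\lambda$ among its components, so it is no surprise that a partitioning problem is present. The difficulty is that all distributions contribute, and their weights are themselves complicated enumerative invariants. We shall arrange that, modulo a prime, only the desired distributions survive and all of them have the same nonzero weight.
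\end{remark}

In the rest of this section, $p$ is an odd prime, $q>1$ is a power of $p$, and
\[
e=\frac{q+1}{2}.
\]
A rational curve of degree $e$ whose contacts with $L$ are all fixed is determined, up to finitely many choices, by exactly $q$ points. Note that $e\equiv\frac12\pmod p$.

\subsection{One point of contact}

Put $z(d)=N_0((d))$. By \cite[Theorem~4.9]{FM}, these numbers satisfy a recurrence that is equivalent to the identity
\begin{equation}
\label{eq:z}
\sum_{d\ge1}z(d)\frac{t^{2d-2}}{(2d-2)!}
=\exp\Bigl(\sum_{d\ge1}d^2z(d)\frac{t^{2d}}{(2d)!}\Bigr).
\end{equation}

\begin{lemma}
\label{lem:z}
We have $z(e)\equiv2(-1)^{e-1}\pmod p$.
\end{lemma}

\begin{proof}
Let $V(t)=\sum_d d\,z(d)\,t^{2d-1}/(2d-1)!$. The right-hand side of \eqref{eq:z} is $\exp(tV/2)$. Multiplying by $t^2$ and differentiating, we get
\[
2t\,V'=\bigl(t^2\exp(tV/2)\bigr)' .
\]
This equation determines the coefficients of $V$ one by one, starting from $V(0)=0$. Its solution is given parametrically by
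\begin{equation}
\label{eq:param}
t=\frac{2\theta}{\cos\theta}\exp(-\theta\tan\theta),\qquad
V=2\sin\theta\,\exp(\theta\tan\theta).
\end{equation}
Indeed, these formulas give $t^2\exp(tV/2)=4\theta^2/\cos^2\theta$. Its derivative in $\theta$ is $8\theta(1+\theta\tan\theta)/\cos^2\theta$, which is also the value of $2t\,dV/d\theta$.

Write $f[n]$ for the $n$th derivative of a power series $f$ at~$0$. For all the series above these derivatives are integers. Leibniz's rule gives
\[
(fh)[q]\equiv f[0]\,h[q]+f[q]\,h[0]\pmod p,
\]
and the same holds for any power of $p$ in place of~$q$. In \eqref{eq:param}, the series $2\theta$ and $2\sin\theta$ are multiplied by even series with constant term~$1$. Hence, with $t$ viewed as a function of $\theta$,
\[
t[1]=2,\qquad t[p^i]\equiv0\ \ (i\ge1),\qquad (V\circ t)[q]\equiv2(-1)^{e-1}.
\]

Fa\`a di Bruno's formula expresses $(V\circ t)[q]$ as the sum of $V[\,|\pi|\,]\prod_{B\in\pi}t[\,|B|\,]$ over all set partitions $\pi$ of $\ZZ/q\ZZ$. Modulo $p$, we may keep only the partitions invariant under translations. These are the partitions into cosets of a subgroup, and only the trivial subgroup gives a nonzero term. Therefore $2(-1)^{e-1}\equiv2^q\,V[q]\equiv2e\,z(e)\equiv z(e)$.
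\end{proof}

\begin{example}
We have $z(3)=7\equiv2\pmod5$, $z(4)=138\equiv-2\pmod7$, and, for $q=9$, $z(5)=5477\equiv2\pmod3$.
\end{example}

\subsection{Several points of contact}

\begin{lemma}
\label{lem:several}
Let $\lambda$ be a partition of $e$ with $\ell+1$ parts, of which $\ell$ are divisible by~$p$. Then $N_0(\lambda)\equiv e^{\ell}z(e)\pmod p$.
\end{lemma}

\begin{proof}
Let $T$ be a tree of type $\lambda$. Its \emph{root} is the floor carrying the part that is not divisible by~$p$. Its \emph{core} is the smallest subtree containing all floors that carry parts. For an edge $f$, let $s(f)$ be the number of floors that $f$ separates from the root. The total supply of those floors is $s(f)$ minus a multiple of $p$, so
\[
w(f)^2\equiv s(f)^2\pmod p .
\]
The edges outside the core point towards the root. We claim that redirecting the edges of the core does not change $\nu(T)$ modulo~$p$.

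To see this, allow arbitrary directions on the half-edges of the core, and count markings up to automorphisms as before. Every automorphism fixes the core pointwise. Compare two orientations that differ in a single half-edge of the core. The sum of the two counts is the count for the forest obtained by deleting this half-edge. If its two trees have $j$ and $q-j$ vertices, this is $\binom qj$ times the product of the counts for the two trees. As $0<j<q$, it is divisible by~$p$. So reversing a half-edge changes the sign of $\nu(T)$ modulo $p$, and reversing a whole edge changes nothing.

We may therefore evaluate the sum in Theorem~\ref{th:floor-plane}, modulo $p$, with every edge $f$ directed towards the root and given the weight $s(f)$. A marked tree in this new sum is a marked tree of type $(e)$ together with an arbitrary attachment of $\ell$ parts to its $e$ floors. A marked tree has no automorphisms, so there are exactly $e^\ell$ attachments.
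\end{proof}

\subsection{Reducible curves}

\begin{proposition}
\label{pr:congruence}
Given a pairing instance, suppose that $q>3p\max c_l$. Let $\lambda$ be the partition of $ke$ with parts
\[
pa_1,\ \dots,\ pa_{2k},\quad e-pc_1,\ \dots,\ e-pc_k .
\]
Then the rational number $C_{1-k}(\lambda,\emptyset)/k!$ has denominator prime to $p$, and
\begin{equation}
\label{eq:congruence}
\frac{C_{1-k}(\lambda,\emptyset)}{k!}\equiv\Bigl(\frac{(-1)^{e-1}}{2}\Bigr)^{k}P\pmod p .
\end{equation}
\end{proposition}

\begin{proof}
Call the parts $e-pc_l$ \emph{special}. All parts of $\lambda$ are at least~$2$. The curves in question pass through $2ke-k=kq$ points. Sorting them by their irreducible components, we get
\begin{equation}
\label{eq:components}
C_{1-k}(\lambda,\emptyset)=\sum\binom{kq}{n_1,\dots,n_m}\prod_{j=1}^m N_{g_j}(\lambda^{(j)}).
\end{equation}
Here we sum over all unordered splittings of the (distinguishable) parts of $\lambda$ into nonempty blocks $\lambda^{(1)},\dots,\lambda^{(m)}$, and over all $g_j\ge0$ with $\sum(1-g_j)=k$. The number of points on the $j$th component is $n_j=2|\lambda^{(j)}|+g_j-1>1$. Note that $m\ge k$, with equality only if all $g_j$ vanish.

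Let $\sigma(n)$ be the sum of the digits of $n$ in base~$p$. By Legendre's formula and the equality $\sigma(kq)=\sigma(k)$, the $p$-adic valuation of $\binom{kq}{n_1,\dots,n_m}/k!$ is
\[
\frac{\sigma(n_1)+\dots+\sigma(n_m)-k}{p-1}.
\]
This is nonnegative. It is zero only if $m=k$ and each $n_j$ is a power of~$p$.

In that case $2|\lambda^{(j)}|\equiv1\pmod p$, so each block contains a special part. There are $k$ blocks and $k$ special parts, so each block contains exactly one. Hence $n_j\ge q-2p\max c_l>q/3\ge q/p$. Being a power of $p$, the number $n_j$ is at least~$q$. Since the $n_j$ add up to $kq$, all of them equal~$q$. So every block has sum $e$, and consists of some $e-pc_l$ together with parts $pa_i$ and $pa_{i'}$ such that $a_i+a_{i'}=c_l$.

There are $P$ such splittings. For each of them, Lemmas \ref{lem:z} and~\ref{lem:several} give
\[
N_0(\lambda^{(j)})\equiv e^2z(e)\equiv(-1)^{e-1}/2,
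\]
while Lucas's theorem gives
\[
\frac1{k!}\binom{kq}{q,\dots,q}=\prod_{i=1}^k\binom{iq-1}{q-1}\equiv1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:plane} and~\ref{th:sharp}]
Given a pairing instance and an odd prime $p$, take the smallest $q$ allowed in Proposition~\ref{pr:congruence}. Then a single Caporaso--Harris number, of degree $ke=O(p^2k\max c_l)$, determines $P$ modulo~$p$.

Taking $p=3$ and using Proposition~\ref{pr:eth}, we obtain Theorem~\ref{th:sharp}. Since $0\le P\le(2k)!$, the residues of $P$ modulo the odd primes up to a polynomial in $k$ determine~$P$. So Theorem~\ref{th:plane} follows from Corollary~\ref{cor:pairing} and Proposition~\ref{pr:upper}.
\end{proof}

\section{Severi degrees of toric surfaces}
\label{sec:toric}

Call a lattice polygon \emph{indecomposable} if it is not a Minkowski sum of two lattice polytopes other than points. Every curve with an indecomposable Newton polygon is irreducible.

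\begin{theorem}
\label{th:toric}
Computing $N(\Delta,0)$ is $\sP$-complete, even for indecomposable polygons~$\Delta$. For every fixed nonzero algebraic number $y$, computing $G(\Delta;y)\in\QQ(y)$ is $\sP$-hard. In particular, tropical Welschinger invariants are $\sP$-hard.
\end{theorem}

\begin{remark}
The toric surfaces of the polygons used below are singular. One can pass to a toric resolution without changing the curves in the torus. So the theorem also holds for nef and big line bundles on smooth toric surfaces.
\end{remark}

The proof has three steps. We first restate the pairing problem in terms of the signs of partial sums. We then extract from \eqref{eq:floor-toric} the contribution of the trees that are paths. Finally, we separate the paths whose edges alternate in direction from all others.

\subsection{Alternating orderings}

Given a pairing instance, put $K=8k+8$ and $n=4k+1$. Let $x_1,\dots,x_n$ be the following even integers, which we call \emph{steps}:
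\begin{itemize}
\item the $2k$ \emph{rises} $Ka_i+2$;
\item the $k$ \emph{long falls} $-Kc_l$;
\item $k+1$ \emph{short falls}, each equal to $-4$.
\end{itemize}
Their sum is $-4$. For a permutation $\pi$ of $\{1,\dots,n\}$ and $0\le i\le n$, let $\varepsilon_i(\pi)=\pm1$ be the sign of the odd integer
\[
S_i=1+x_{\pi(1)}+\dots+x_{\pi(i)} .
\]
We say that $\pi$ is \emph{alternating} if $\varepsilon_i(\pi)=(-1)^i$ for all~$i$.

\begin{lemma}
\label{lem:alternating}
The number of alternating permutations is $A=2^k\,k!\,(k+1)!\,P$.
\end{lemma}

\begin{proof}
Write $S_i=KD_i+E_i$, where $D_i$ is the sum of the items used in the first $i$ steps minus the sum of the targets used. Then $|E_i|\le4k+3$. In an alternating permutation, falls and rises take turns, beginning and ending with a fall. A short fall can change the sign only if it starts from $1$ or~$3$, and this forces $D_i=0$.

Between two successive short falls there is a rise, and hence also a long fall. There are $k$ such gaps and $k$ long falls. So each gap consists of a rise, a long fall and a rise, with $a_i+a_{i'}=c_l$, and no steps lie outside the first and last short falls. Conversely, every ordering of this form is alternating, because its partial sums repeat the pattern
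\[
1,\quad-3,\quad Ka_i-1,\quad-Ka_{i'}-1,\quad1 .
\]
To get such an ordering from a solution of the pairing problem, one orders the targets, the two items of each pair, and the short falls.
\end{proof}

\subsection{Extracting the paths}

Fix $j\ge0$, put $r=n+j+2$, and consider the vector
\[
u=(1,\,x_1,\dots,x_n,\,\underbrace{0,\dots,0}_{j},\,3)\in\ZZ^r,
\]
whose sum is $0$. Let $Z_j=\sum_T\nu_u(T)$, where $T$ runs over the paths from $1$ to $r$ that visit all of $\{1,\dots,r\}$. All weights on such a path are odd, so the directions of its edges are well defined.

The next proof extrapolates the sum \eqref{eq:floor-toric} beyond a region in which the edge directions are constant. Polynomiality of floor diagram counts on such regions was studied by F.~Ardila and Brugall\'e~\cite{ArBr}.

\begin{lemma}
\label{lem:paths}
Fix a nonzero algebraic number $y$. With an oracle for $G(\Delta;y)$ on indecomposable polygons, one can compute $Z_j$ in time polynomial in $j$ and in the size of the pairing instance.
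\end{lemma}

\begin{proof}
For a vector $v$ and a set $I$, write $v_I=\sum_{i\in I}v_i$. Put
\[
u'=ru+(1,\dots,1,1-r),\qquad v(M)=Mu'+(1,0,\dots,0,-1).
\]
Let $I$ be a nonempty subset of $\{1,\dots,r-1\}$. Then $u'_I=ru_I+|I|$ is nonzero, and has the sign of $u_I$ whenever $u_I\ne0$. For $M\ge2$, the number $v(M)_I$ has the sign of~$u'_I$.

This has two consequences. First, $\Delta(v(M))$ is indecomposable, as a Minkowski summand would give a proper nonempty set of coordinates with sum~$0$. Second, the edge directions of every tree are the same for $v(M)$ as for~$u'$. For an edge $f$ of a tree, let $I(f)$ be the set of floors that $f$ separates from the floor~$r$. By Theorem~\ref{th:floor-toric}, for each integer $M\ge2$ one call to the oracle gives
\[
F(M)=\sum_T\nu_{u'}(T)\prod_f\bigl[v(M)_{I(f)}\bigr]^2 .
\]
The polygon has polynomially many lattice points as long as $M$ is polynomially bounded.

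The formula for $F(M)$ makes sense for $M=0$. The factor of an edge $f$ then equals $1$ if $f$ separates the floors $1$ and $r$, and $0$ otherwise. A tree all of whose edges separate $1$ from $r$ is a path between them, and on such a path $u'$ and $u$ give the same directions. Hence $F(0)=Z_j$.

It remains to find $F(0)$ from the values at $M\ge2$. If $y=1$, then $F$ is a polynomial in $M$ of degree at most $2r-2$, and we interpolate. If $y$ is a root of unity of order $m\ge2$, then $F(0)=F(m)$. Otherwise $F$ is a Laurent polynomial in $y^M$ with exponents bounded by $r\sum_i|u'_i|$ in absolute value. The numbers $y^2,y^3,\dots$ are distinct, so we can interpolate again. In all cases this is linear algebra of polynomial size over the fixed field $\QQ(y)$, with entries of polynomial bit length.
\end{proof}

\subsection{Extracting the zigzags}

Floors with zero supply lengthen a path without changing its pattern of directions. We record their effect in the series
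\[
\Phi(z)=\sum_{j\ge0}\frac{Z_j}{j!\,(2n+2j+3)!}\,z^{2j+n+1}.
\]

\begin{lemma}
\label{lem:exp}
There are polynomials $Q_m$ of degree at most $n+2$ such that
\begin{equation}
\label{eq:exp}
z^{n+2}\,\Phi(z)=\sum_{m=-n-1}^{n+1}Q_m(z)\exp(mz).
\end{equation}
Moreover, $Q_{n+1}$ is the constant $2^{-2n-1}A$.
\end{lemma}

\begin{proof}
A path counted by $Z_j$ is specified by an ordering $\pi$ of the steps, by the numbers $j_0,\dots,j_n$ of zero floors in the $n+1$ gaps between nonzero floors, and by one of the $j!$ orderings of the zero floors. The number of its markings, divided by $(2n+2j+3)!$, is the volume of the set of maps from the subdivided path to $[0,1]$ that increase along half-edges; cf.~\cite{stanley}.

Let $t_0,\dots,t_{n+1}$ be the values of such a map at the nonzero floors, listed along the path, and put $h_i=\varepsilon_i(\pi)(t_{i+1}-t_i)$. The $i$th gap contains a monotone chain of $2j_i+1$ vertices. Integrating over their values gives $h_i^{2j_i+1}/(2j_i+1)!$ if $h_i\ge0$, and $0$ otherwise. Summing over $j_0,\dots,j_n$, we obtain
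\begin{equation}
\label{eq:sinh}
\Phi(z)=\sum_\pi\int_{\Omega_\pi}\ \prod_{i=0}^n\sinh(zh_i)\,dt,
\end{equation}
where $\Omega_\pi\subset[0,1]^{n+2}$ is defined by $h_0,\dots,h_n\ge0$.

The region $\Omega_\pi$ is a union of simplices on which the order of the coordinates is fixed. Their vertices are vertices of the cube. The integrand is a linear combination of functions $\exp(z\ell(t))$ with $\ell=\pm h_0\pm\dots\pm h_n$, and at the vertices of the cube $\ell$ takes integer values between $-n-1$ and $n+1$. By the Hermite--Genocchi formula, the integral of $\exp(z\ell(t))$ over one of the simplices is $z^{-n-2}$ times the divided difference of $\xi\mapsto\exp(z\xi)$ at the $n+3$ values of $\ell$ at its vertices. This proves~\eqref{eq:exp}.

Now let $z\to+\infty$. If $\pi$ is not alternating, then two consecutive signs agree. So $\sum h_i\le n$, and the integral in \eqref{eq:sinh} is $O(\exp(nz))$. If $\pi$ is alternating, then
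\[
\sum_i h_i=-t_0+2t_1-2t_2+\dots+2t_n-t_{n+1}.
\]
This form attains its maximum $n+1$ on the cube at a single vertex, where all $h_i$ equal~$1$. The integral is therefore asymptotic to $2^{-n-1}\exp((n+1)z)\,z^{-2}(2z)^{-n}$. Hence the polynomial $Q_{n+1}(z)$ tends to $2^{-2n-1}A$, and must equal that constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:toric}]
The functions of the form \eqref{eq:exp} are the solutions of a linear differential equation with constant coefficients of order $E=(2n+3)(n+3)$. Such a function is determined by its first $E$ Taylor coefficients. So the polynomials $Q_m$ can be found from $Z_0,\dots,Z_E$ by solving a nonsingular rational linear system of polynomial size. By Lemmas \ref{lem:alternating}--\ref{lem:exp}, an oracle for $G(\Delta;y)$ on indecomposable polygons lets us compute $P$ in polynomial time. For these polygons $G(\Delta;1)=N(\Delta,0)$. It remains to apply Corollary~\ref{cor:pairing} and Proposition~\ref{pr:upper}.
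\end{proof}

\section{Rational curves in projective spaces}
\label{sec:space}

For fixed $n$, the recursion of Kontsevich and Manin~\cite{KM} involves only polynomially many numbers $I_{n,d}$. The situation changes when $n$ is part of the input.

\begin{theorem}
\label{th:space}
Computing $I_{n,d}(m_1,\dots,m_s)$ is $\sP$-hard. This remains true if $n=d$ and $d+2$ of the subspaces are points, so that all the curves counted are rational normal curves.
\end{theorem}

For positive integers $b_1,\dots,b_s$ with sum $d-1$, put
\[
J(b_1,\dots,b_s)=I_{d,d}(\underbrace{d,\dots,d}_{d+2},\,b_1+1,\dots,b_s+1).
\]

\begin{lemma}
\label{lem:kappa}
With the notation $b_B=\sum_{i\in B}b_i$, we have
\begin{equation}
\label{eq:kappa}
J(b_1,\dots,b_s)=\sum_\pi(-1)^{s-|\pi|}\frac{(d-1+|\pi|)!}{\prod_{B\in\pi}(b_B+1)!},
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,s\}$.
\end{lemma}

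\begin{proof}
M.~Kapranov~\cite{kapranov} showed that the cotangent class $\psi$ at the last point defines a morphism $\Mbar_{0,d+3}\to\PP^d$, which identifies the smooth fibers of the forgetful map $f:\Mbar_{0,d+3}\to\Mbar_{0,d+2}$ with the rational normal curves through $d+2$ fixed generic points. Apply Kleiman's transversality theorem to the map from the $s$-fold fiber power of $f$ to $(\PP^d)^s$. Together with the projection formula, it gives
\[
J(b_1,\dots,b_s)=\int_{\Mbar_{0,d+2}}\kappa_{b_1}\cdots\kappa_{b_s},\qquad\kappa_b=f_*(\psi^{b+1}).
\]
By the conversion formula between $\kappa$ and $\psi$ classes \cite{AC,KMZ}, this integral equals
\[
\sum_\pi(-1)^{s-|\pi|}\int_{\Mbar_{0,d+2+|\pi|}}\prod_{B\in\pi}\psi_B^{\,b_B+1},
\]
with one extra marked point for each block. In genus $0$, a top-degree monomial in the $\psi$ classes integrates to the multinomial coefficient of its exponents.
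\end{proof}

\begin{example}
Formula \eqref{eq:kappa} gives $J(1,1)=\frac{4!}{2!\,2!}-\frac{3!}{3!}=5$, the number of twisted cubics through five points meeting two lines.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:space}]
Given a pairing instance, put $H=k+3$, and take a prime $p>2(H\sum a_i+4k+3)$. For $1\le h\le k+1$, let
\[
J_h=J(Ha_1,\dots,Ha_{2k},\ p-Hc_1,\dots,p-Hc_k,\ h).
\]
Here $s=3k+1$ and $d-1=kp+h$. We identify the first $3k$ indices with the items and the targets.

For a block $B$, let $t_B$ be the number of its targets, and let $D_B$ be the sum of its items minus the sum of its targets. Then $b_B+1=t_Bp+r_B$, where $r_B=1+HD_B+h$ if $B$ contains the last index, and $r_B=1+HD_B$ otherwise. By the choice of $p$, we have $|r_B|<p/2$ and $h+|\pi|<p/2$.

By Lucas's theorem, a multinomial coefficient in \eqref{eq:kappa} vanishes modulo $p$ unless the last base-$p$ digits of the numbers $b_B+1$ add up to $h+|\pi|$. This fails if some $r_B$ is negative, since the corresponding digit then exceeds~$p/2$. As $H>h+1$, a surviving term has all $D_B\ge0$. The $D_B$ add up to $0$, so all of them vanish. The multinomial coefficient is then congruent to
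\[
\frac{k!}{\prod_Bt_B!}\cdot\frac{(h+|\pi|)!}{(h+1)!}\,.
\]

Deleting the last index from $\pi$ leaves a partition $\pi'$ of the items and targets into blocks with $D_B=0$. If $\pi'$ has $m$ blocks, then $\pi$ is recovered by adding the last index to one of them, or as a new block. Since
\[
\frac{(h+m+1)!-m\,(h+m)!}{(h+1)!}=(h+1)(h+2)\cdots(h+m),
\]
we obtain
\[
J_h\equiv\sum_{\pi'}(-1)^{k-|\pi'|}\,\frac{k!}{\prod_{B\in\pi'}t_B!}\,(h+1)\cdots(h+|\pi'|)\pmod p .
\]
Every block of $\pi'$ contains a target. So $|\pi'|\le k$, and the partitions with $k$ blocks are the solutions of the pairing problem. The right-hand side is thus a polynomial in $h$ of degree at most $k$, in which $h^k$ has coefficient $k!\,P$. Taking the $k$th difference gives
\[
\sum_{i=0}^k(-1)^{k-i}\binom ki J_{i+1}\equiv(k!)^2P\pmod p .
\]
As $p>k$, this determines $P$ modulo~$p$. Polynomially many primes of polynomial size determine $P$, and Corollary~\ref{cor:pairing} completes the proof.
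\end{proof}

\section{Open problems}
\label{sec:open}

\subsection{Plane curves without tangencies}

Our results say nothing about the ordinary Severi degrees $C_g(\emptyset,(1^d))$ of the plane. There are only $O(d^2)$ nonzero ones in each degree, and they fit into a table of polynomial size. So they cannot be $\sP$-hard unless every function in $\sP$ has circuits of polynomial size. Theorem~\ref{th:plane} does show that, unless $\sP$ is computable in polynomial time, a fast algorithm for them cannot extend to arbitrary tangency conditions.

\begin{problem}
Can the numbers $C_g(\emptyset,(1^d))$ be computed in time polynomial in $d$, uniformly in~$g$?
\end{problem}

\subsection{Irreducible curves and positive genus}

The proof of Theorem~\ref{th:plane} relies on reducible curves, and that of Theorem~\ref{th:toric} on genus~$0$.

\begin{problem}
Are the numbers $N_g(\lambda)$ of irreducible plane curves $\sP$-hard? Is $N(\Delta,g)$ $\sP$-hard for each fixed $g>0$?
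\end{problem}

\subsection{Approximation}

Congruences and extrapolation both require exact values, so our reductions do not rule out good approximations.

\begin{problem}
Do $C_g(\lambda,\rho)$ and $N(\Delta,g)$ admit fully polynomial randomized approximation schemes?
\end{problem}

\end{document}
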